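\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\osc}{\mathrm{osc}}
\title{Partition Function of the Anharmonic Oscillator on a Noncommutative Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the partition function of a particle in a central potential $V$ on the noncommutative plane, with no expansion in the coupling or in the noncommutativity parameter $\theta$. We prove that if $\Delta V\ge 2m\omega^2$, then the ratio of the partition function to that of the noncommutative harmonic oscillator of frequency $\omega$ is nonincreasing in $|\theta|$ at every temperature. The free energy therefore grows with $|\theta|$ at least as fast as in the harmonic case, which is extremal. The result extends to the two-body problem, and to any number of distinguishable particles or bosons with a class of attractive pair interactions.
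\end{abstract}

\section{Introduction}
Noncommutative (NC) quantum mechanics is the simplest setting in which to study the noncommuting coordinates suggested by string theory [1]. With $\hbar=1$, the NC plane is defined by
\begin{equation}
[\hat x_i,\hat x_j]=i\theta\epsilon_{ij},\qquad [\hat x_i,p_j]=i\delta_{ij},\qquad [p_i,p_j]=0 .
\end{equation}
These relations are realized with commuting coordinates $x_i$ by the Bopp shift
\begin{equation}\label{bopp}
\hat x_i=x_i-\tfrac12\theta\epsilon_{ij}p_j .
\end{equation}
A potential acts through the Moyal product. In other words it is Weyl ordered: each plane wave $e^{i\xi\cdot x}$ in $V$ is replaced by $e^{i\xi\cdot\hat x}$. We write $H_\theta=p^2/2m+V(\hat x)$ and $Z_\theta=\Tr e^{-\beta H_\theta}$, allowing the value $+\infty$. For central potentials a reflection reverses the sign of $\theta$, so we take $\theta\ge0$.

The harmonic oscillator has been solved by operator methods [2--4] and by path integrals [5,6]. Jabbari, Jahan and Riazi [6] treated the one-body and two-body problems. They found no dependence on $\theta$ in the classical case, and in the quantum case they obtained
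\begin{equation}\label{osc}
Z^\osc_\theta(\beta)=\frac{1}{4\sinh\frac{\beta\omega_+}{2}\sinh\frac{\beta\omega_-}{2}},\qquad
\omega_\pm=\omega\big(\sqrt\kappa\pm\sqrt{\kappa-1}\big),
\end{equation}
where $\kappa=1+\frac14m^2\omega^2\theta^2$. For other potentials, the results known to us are expansions: at large $\theta$ [3], to first order in a quartic coupling [7], or to first order in $\theta$ [8].

In momentum space $\hat x$ is the kinetic momentum in a constant magnetic field $\theta$, so one may also appeal to the diamagnetic inequality [9,10]. Its standard forms require $V$ to be the exponent of a L\'evy process, which excludes growth faster than quadratic. They also only compare $\theta$ with $0$. Monotonicity in a magnetic field is a stronger property and is false in general [11,12].

In this letter we consider all potentials of the form
\begin{equation}\label{class}
V(x)=\tfrac12m\omega^2|x|^2+v(|x|^2),\qquad \omega\ge0,
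\end{equation}
where $v(|x|^2)$ is continuous, polynomially bounded and \emph{subharmonic} on the plane. Thus $\Delta V\ge2m\omega^2$. Equivalently, $v(\sigma)$ is convex in $\ln\sigma$, and $\sigma v'(\sigma)$ is nondecreasing and tends to $0$ at the origin. The class contains the quartic oscillator, every finite sum of positive powers of $|x|$ with positive coefficients, and every convex central potential of polynomial growth. Put
\begin{equation}\label{Phi}
\Phi_\theta=\frac{Z^\osc_0}{Z^\osc_\theta}
=\frac{\sinh\frac{\beta\omega_+}{2}\sinh\frac{\beta\omega_-}{2}}{\sinh^2\frac{\beta\omega}{2}},
\end{equation}
with $\Phi_\theta=1$ if $\omega=0$. We prove that, for every $\beta>0$,
\begin{equation}\label{main}
\boxed{\ \Phi_{\theta_2}Z_{\theta_2}\le\Phi_{\theta_1}Z_{\theta_1}\qquad\text{whenever }0\le\theta_1\le\theta_2 .\ }
\end{equation}
Equation \eqref{osc} is the case of equality $v=0$.

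The method is borrowed from Royen's proof of the Gaussian correlation inequality [13,14]. He differentiates a determinant, expands it in principal minors, and interprets the result in a Gaussian model with two more components. We carry this over to thermal traces of noncommuting operators. Since these have no positive probability density, the required positivity is found in the occupation number basis.

We first dispose of the classical problem and establish a property of the harmonic correlation functions. We then prove \eqref{main} and extend it to two and more particles.

\section{Classical NC Anharmonic Oscillator}
At fixed $p$, the shift \eqref{bopp} is a translation of $x$. Hence, for any potential,
\begin{equation}\label{cl}
Z^{\rm cl}_\theta=\int d^2p\int d^2x\;e^{-\beta[p^2/2m+V(\hat x)]}
=\frac{2\pi m}{\beta}\int d^2x\;e^{-\beta V(x)} .
\end{equation}
This elementary fact shows that all dependence on $\theta$ is a quantum effect. (The $\theta$-dependent classical correction reported in [7] comes from using opposite signs of $\theta$ in the harmonic and quartic terms.)

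\section{Quantum NC Harmonic Oscillator}
Let $\omega>0$, $k=m\omega^2$ and $h=p^2/2m+\frac12k|\hat x|^2$. For $\beta>\tau_1>\dots>\tau_n>0$ we write
\begin{equation}
\langle X_1(\tau_1)\cdots X_n(\tau_n)\rangle=\frac{1}{Z^\osc_\theta}
\Tr\big(e^{-(\beta-\tau_1)h}X_1e^{-(\tau_1-\tau_2)h}X_2\cdots X_ne^{-\tau_nh}\big).
\end{equation}
For a function $f(\sigma)$, we denote by $\widehat f$ the Weyl operator of $f(|x|^2)$.

Put $z=\hat x_1+i\hat x_2$ and $\Pi=p_1+ip_2$. Then
\begin{equation}
[h,z]=-k\theta z-\frac{i}{m}\Pi,\quad [h,\Pi]=ikz,\quad [z,z^\dagger]=2\theta,\quad [\Pi,z^\dagger]=-2i .
\end{equation}
Let $G(\tau)=\langle z(\tau)z^\dagger(0)\rangle$ for $0<\tau<\beta$. We extend $G$ periodically and define $G(0)$ as the mean of $G(0\pm)$. Solving the equations of motion by Fourier series gives
\begin{equation}\label{G}
G(\tau)=\frac2\beta\sum_{\nu\in2\pi\mathbb Z/\beta}c_\nu e^{-i\nu\tau},\qquad
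c_\nu=\frac{1+im\theta\nu}{m\nu^2+k+imk\theta\nu}.
\end{equation}
The symmetric partial sums converge at every $\tau$, including $\tau=0$. For $0<\tau<\beta$ the sum is
\begin{equation}\label{Gexp}
G(\tau)=\frac{2}{k(\omega_++\omega_-)}\left[\frac{\omega_+^2e^{-\omega_+\tau}}{1-e^{-\beta\omega_+}}
+\frac{\omega_-^2e^{-\omega_-(\beta-\tau)}}{1-e^{-\beta\omega_-}}\right].
\end{equation}
Thus $G$ and $\partial_\theta G$ are bounded in $\tau$, locally uniformly in $\theta$.

Let $\mathsf G$ be the matrix with entries $G(\tau_j-\tau_l)$. Its Hermitian part is positive semidefinite because $\operatorname{Re}c_\nu>0$. Rotation invariance gives $\langle zz\rangle=0$, so Wick's theorem reads
\begin{equation}\label{wick}
\big\langle e^{i\xi_1\cdot\hat x}(\tau_1)\cdots e^{i\xi_n\cdot\hat x}(\tau_n)\big\rangle
=\exp\Big(-\frac14\sum_{j,l}\bar\zeta_j\mathsf G_{jl}\zeta_l\Big),
\end{equation}
where $\zeta_j=\xi_{j1}+i\xi_{j2}$. Now take $w_j(\sigma)=e^{-\lambda_j\sigma}$ with $\lambda_j>0$, and put $\Lambda=\operatorname{diag}(\lambda_j)$. Integrating \eqref{wick} against the weights $e^{-|\xi_j|^2/4\lambda_j}/4\pi\lambda_j$, we find
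\begin{equation}\label{D}
\langle\widehat w_1(\tau_1)\cdots\widehat w_n(\tau_n)\rangle=\frac1D,\qquad
D=\det(1+\Lambda\mathsf G)=\sum_I\det\mathsf G_I\prod_{j\in I}\lambda_j .
\end{equation}
Here $I$ runs over the subsets of $\{1,\dots,n\}$, and $\mathsf G_I$ is the corresponding principal submatrix.

We next show that $D$ is nondecreasing in $\theta$ for all $\lambda_j\ge0$. Consider the real trigonometric polynomials with frequencies $|\nu|\le L$, with the $L^2$ scalar product. For $\delta>0$, let $S$ and $T$ multiply $e^{-i\nu\tau}$ by $1/[m(\nu^2+\delta)]$ and $i/\nu$ respectively, with $T=0$ on constants. Then $S$ is real and positive definite, and $T$ is real and antisymmetric. Set
\begin{equation}
g=S+\theta T,\qquad C=(1+gk)^{-1}g .
\end{equation}
The multiplier of $C$ tends to $c_\nu$ as $\delta\to0$. If $E$ is the map that evaluates a polynomial at $\tau_1,\dots,\tau_n$, then $\mathsf G$ is the limit of $2ECE^{\sf T}$ as $\delta\to0$ and then $L\to\infty$. With $P=2E^{\sf T}\Lambda E\ge0$, it follows that $D$ is the limit of
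\begin{equation}\label{ratio}
\det(1+CP)=\frac{\det\big(1+g(k+P)\big)}{\det(1+gk)} .
\end{equation}
For a real positive definite $Q$, put $R=Q^{-1}+S$. The eigenvalues of the Hermitian matrix $iR^{-1/2}TR^{-1/2}$ are a zero and pairs $\pm\mu_r(Q)$, with $\mu_1\ge\mu_2\ge\dots\ge0$. Therefore
\begin{equation}
\det(1+gQ)=\det Q\,\det R\,\prod_r\big(1+\theta^2\mu_r(Q)^2\big).
\end{equation}
By the min--max principle on the complexified space,
\begin{equation}
\mu_r(Q)=\max_{\dim W=r}\ \min_{0\ne f\in W}\frac{(f,iTf)}{(f,Rf)} .
\end{equation}
Passing from $Q=k$ to $Q=k+P$ decreases $R$. Since the $\mu_r$ are nonnegative, this gives $\mu_r(k+P)\ge\mu_r(k)$. So \eqref{ratio} is a positive constant times
\begin{equation}
\prod_r\frac{1+\theta^2\mu_r(k+P)^2}{1+\theta^2\mu_r(k)^2},
\end{equation}
and each factor is nondecreasing in $\theta$. The same is then true of $D$. Finally, set $\lambda_j=s$ for $j\in I$ and $\lambda_j=0$ otherwise, divide $D$ by $s^{|I|}$, and let $s\to\infty$. We obtain
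\begin{equation}\label{minor}
\partial_\theta\det\mathsf G_I\ge0\qquad\text{for every } I .
\end{equation}

\section{Quantum NC Anharmonic Oscillator}
\emph{Levels of the potential.} Let $\theta>0$ and $y_i=x_i+\frac12\theta\epsilon_{ij}p_j$. As in [2,3], the operators $a=z/\sqrt{2\theta}$ and $b=(y_1-iy_2)/\sqrt{2\theta}$ are two independent annihilation operators, and
\begin{equation}\label{fock}
|\hat x|^2=\theta(2a^\dagger a+1),\qquad
\frac{p^2}{2m}=\frac{1}{m\theta}\big(a^\dagger a+b^\dagger b+1-ab-a^\dagger b^\dagger\big).
\end{equation}
From now on, matrix elements refer to the occupation number basis of $a$ and $b$. The Wigner function of a number state is a Laguerre function (see [15]). Accordingly $\widehat f$ is diagonal, and its value at $a^\dagger a=n$ is
\begin{equation}
f_n(\theta)=(-1)^n\int_0^\infty f(\theta s)L_n(2s)e^{-s}\,ds .
\end{equation}
We call the $f_n$ the levels of $f$. For example,
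\begin{equation}\label{gauss}
f(\sigma)=e^{-\lambda\sigma}\quad\Longrightarrow\quad
f_n=\frac{1}{1+\lambda\theta}\Big(\frac{1-\lambda\theta}{1+\lambda\theta}\Big)^n .
\end{equation}
With $\rho=(1-t)/(1+t)$, the generating function of the Laguerre polynomials and an integration by parts give
\begin{equation}\label{gen}
\sum_nf_nt^n=\frac{1}{\theta(1+t)}\int_0^\infty fe^{-\rho\sigma/\theta}d\sigma
=\frac{1}{1-t}\Big[f(0)+\int_0^\infty f'e^{-\rho\sigma/\theta}d\sigma\Big].
\end{equation}
Multiplying by $1-t$ and differentiating in $t$, we get
\begin{equation}\label{diff}
\sum_n(n+1)(f_{n+1}-f_n)t^n=\frac{2}{\theta(1+t)^2}\int_0^\infty\sigma f'e^{-\rho\sigma/\theta}d\sigma .
\end{equation}
The numbers $\theta\,\partial_\theta f_n$ are the levels of $\sigma f'$. Comparison of \eqref{gen} with \eqref{diff} therefore yields
\begin{equation}\label{flow}
2\theta\,\partial_\theta f_n=(n+1)(f_{n+1}-f_n)+n(f_n-f_{n-1}).
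\end{equation}
Mehler's formula for the normalized Hermite functions $\psi_j$ shows that
\begin{equation}\label{mehler}
\frac{e^{-\rho s}}{1-t^2}=\pi\sum_{j,l\ge0}\psi_j(\sqrt s)^2\,\psi_l(0)^2\,t^{j+l}
\end{equation}
has nonnegative Taylor coefficients for $s\ge0$. This is Feldheim's inequality (see [15]). It has two consequences.
\begin{itemize}
\item[(a)] \emph{If $f(0)\ge0$ and $f'\ge0$, then $\widehat f\ge0$.} This known fact [15,16] follows from \eqref{gen}, since $e^{-\rho s}/(1-t)$ is $1+t$ times \eqref{mehler}.
\item[(b)] \emph{The levels $v_n$ of the function $v$ in \eqref{class} are nondecreasing in $n$.} Indeed, another integration by parts turns the right side of \eqref{diff} into
\[
\frac{2}{1-t^2}\int_0^\infty e^{-\rho\sigma/\theta}\,d(\sigma v'),
\]
and the measure $d(\sigma v')$ is positive.
\end{itemize}
In particular the potential is bounded below, and we define $H_\theta$ as a sum of quadratic forms. Until the last step below we assume $\omega>0$.

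\medskip
\emph{Bounded perturbations.} Let $w$ be a real linear combination of functions $\sigma^je^{-\lambda\sigma}$ with $\lambda>0$, and let $Z^w_\theta=\Tr e^{-\beta(h+\widehat w)}$. The Dyson series is
\begin{equation}\label{dyson}
\frac{Z^w_\theta}{Z^\osc_\theta}=\sum_{n\ge0}(-1)^n\int_{\beta>\tau_1>\dots>\tau_n>0}
\langle\widehat w(\tau_1)\cdots\widehat w(\tau_n)\rangle\,d^n\tau .
\end{equation}
Introduce an independent copy $\hat x'$, $h'$ of the oscillator. Let $\widetilde f$ be the Weyl operator of $f(|x|^2+|x'|^2)$, and let $\langle\,\cdot\,\rangle_2$ be the thermal average for $h+h'$. For an exponential, $\widetilde f=\widehat f\otimes\widehat f$. Hence the average \eqref{D} becomes $D^{-2}$ in the doubled system. On the other hand,
\begin{equation}
-\partial_\theta\frac1D=\frac1{D^2}\sum_{I\neq\emptyset}(\partial_\theta\det\mathsf G_I)\prod_{j\in I}\lambda_j .
\end{equation}
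Since $w_j'=-\lambda_jw_j$ for $w_j=e^{-\lambda_j\sigma}$, this can be written as
\begin{equation}\label{key}
-\partial_\theta\Big\langle\prod_{j=1}^n\big(-\widehat w_j(\tau_j)\big)\Big\rangle
=\sum_{I\ne\emptyset}(\partial_\theta\det\mathsf G_I)\Big\langle\prod_{j=1}^nX^I_j(\tau_j)\Big\rangle_2 ,
\end{equation}
where $X_j^I=\widetilde{w_j'}$ for $j\in I$ and $X_j^I=-\widetilde{w_j}$ otherwise. Both sides are linear in each $w_j$ and can be differentiated in the $\lambda_j$. So \eqref{key} also holds with every $w_j$ equal to $w$.

The norm of a Weyl operator is at most the $L^1$ norm of its Fourier coefficients, whatever the value of $\theta$. By H\"older's inequality for traces, the averages in \eqref{key} are bounded by products of such norms. By \eqref{Gexp} and Hadamard's inequality, $|\partial_\theta\det\mathsf G_I|\le c^rr^{r/2}$ with $r=|I|$. After integration over the times, \eqref{key} is thus bounded by $c_1^nn^{n/2}/n!$, locally uniformly in $\theta$. We may therefore differentiate \eqref{dyson} term by term and rearrange.

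The minor $\det\mathsf G_I$ depends only on the times in $I$. The remaining insertions sum to the semigroup of $\widetilde H=h+h'+\widetilde w$, and we arrive at the exact formula
\begin{multline}\label{exact}
-\partial_\theta\frac{Z^w_\theta}{Z^\osc_\theta}
=\frac{1}{(Z^\osc_\theta)^2}\sum_{r\ge1}\int_{\beta>\tau_1>\dots>\tau_r>0}d^r\tau\;
\partial_\theta\det\big[G(\tau_j-\tau_l)\big]_{j,l=1}^r\\
\times\Tr\Big(e^{-(\beta-\tau_1)\widetilde H}\,\widetilde{w'}\,e^{-(\tau_1-\tau_2)\widetilde H}\cdots\widetilde{w'}\,e^{-\tau_r\widetilde H}\Big).
\end{multline}

We now determine the sign of each factor. The derivative of the determinant is nonnegative by \eqref{minor}. By \eqref{fock}, the off-diagonal elements of $h$ are nonpositive, so its quadratic form does not increase when the components of a vector are replaced by their moduli. By the Beurling--Deny criterion [17, Theorem XIII.50], $e^{-\tau h}$ then has nonnegative matrix elements. The operator $\widetilde w$ is bounded and diagonal. Expanding in $c-\widetilde w$, with $c$ a large constant, shows that $e^{-\tau\widetilde H}$ has nonnegative matrix elements as well.

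Finally, $\widetilde{w'}$ is diagonal. If the two copies have $n$ and $n'$ quanta of type $a$, its value is
\begin{equation}\label{wprime}
\frac{w_{n+n'+1}-w_{n+n'}}{2\theta}.
\end{equation}
For exponentials this follows directly from \eqref{gauss}, and it extends to $w$ by linearity and differentiation in $\lambda$. We conclude that
\begin{equation}\label{local}
w_n(\theta_0)\text{ nondecreasing in }n\quad\Longrightarrow\quad
\partial_\theta\big(\Phi_\theta Z^w_\theta\big)\big|_{\theta=\theta_0}\le0 .
\end{equation}

\medskip
\emph{Unbounded potentials.} Four steps lead from \eqref{local} to \eqref{main}.

\emph{Step 1.} Replace the levels $v_n(\theta)$ by $v_{\min(n,M)}(\theta)$, and call the resulting partition function $Z^M_\theta$. Fix $\theta_0>0$ and choose
\begin{equation}
w(\sigma)=2\sum_{j<M}(-1)^j\big[v_j(\theta_0)-v_M(\theta_0)\big]L_j(2\sigma/\theta_0)\,e^{-\sigma/\theta_0}.
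\end{equation}
By the orthogonality of the Laguerre polynomials, the differences
\begin{equation}
d_n(\theta)=v_{\min(n,M)}(\theta)-v_M(\theta_0)-w_n(\theta)
\end{equation}
vanish at $\theta_0$. By (b), the hypothesis of \eqref{local} holds. Applying \eqref{flow} to both $v$ and $w$, we find at $\theta_0$
\begin{equation}
2\theta_0\,\partial_\theta d_n=
\begin{cases}
0,&n<M,\\
(M+1)(v_{M+1}-v_M),&n=M,\\
(M+1)(v_{M+1}-v_M)+M(v_M-v_{M-1}),&n>M .
\end{cases}
\end{equation}
All three expressions are nonnegative. Near $\theta_0$ the second derivatives of the $d_n$ are bounded uniformly in $n$, because the $\theta^2\partial_\theta^2w_n$ are the levels of $\sigma^2w''$, whose Weyl operator is bounded. Hence, uniformly in $n$, we have $d_n=O(|\theta-\theta_0|)$, and $d_n\ge-O((\theta-\theta_0)^2)$ for $\theta>\theta_0$.

By the min--max principle, the first estimate shows that $Z^M_\theta$ is continuous at $\theta_0$. The second gives
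\begin{equation}
Z^M_\theta\le e^{-\beta v_M(\theta_0)}Z^w_\theta\,\big[1+O((\theta-\theta_0)^2)\big],\qquad\theta\downarrow\theta_0,
\end{equation}
with equality at $\theta_0$. By \eqref{local}, the upper right derivative of $\Phi_\theta Z^M_\theta$ is nonpositive at every $\theta_0>0$. Being continuous, this function is nonincreasing on $(0,\infty)$.

\emph{Step 2.} As $M\to\infty$, the truncated forms increase to the form of $H_\theta$. An increasing sequence of closed semibounded forms converges in the strong resolvent sense to its supremum, when the latter is densely defined [18]. Here the resolvents decrease and are compact, so they converge in norm, and the eigenvalues converge. Thus $Z^M_\theta\to Z_\theta$, which proves \eqref{main} for $\theta_1>0$.

\emph{Step 3.} To reach $\theta_1=0$, take $f$ with $f(0)=v(0)$, $f'\in C_c^\infty(0,\infty)$ and $0\le f'\le v'$. By (a), $\widehat v\ge\widehat f$, and so $Z_\theta\le Z^f_\theta$. Up to a constant, $f(|x|^2)$ has an integrable Fourier transform. The right side of \eqref{wick} is continuous in $\theta$ and has modulus at most $1$. Dominated convergence in the Dyson series then gives $Z^f_\theta\to Z^f_0$ as $\theta\to0$.

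The left-continuous version of $v'$ is lower semicontinuous, so we can choose a sequence of such $f$ increasing to $v$. As in Step 2, $Z^f_0\to Z_0$. Hence $\limsup_{\theta\to0}Z_\theta\le Z_0$, and \eqref{main} holds for $\theta_1=0$.

\emph{Step 4.} If $\omega=0$, add $\varepsilon|\hat x|^2$ to the potential. Let $\theta_2>0$, let $\mathcal N=a^\dagger a+b^\dagger b$, and let $\chi$ be a smooth cutoff equal to $1$ near $0$. The operator $\chi(\mathcal N/K)$ commutes with the potential. Its commutator with $p$ has norm $O(K^{-1/2})$, because $p$ is linear in $a$, $b$ and their adjoints. Finite combinations of basis vectors are therefore a form core for $H_{\theta_2}$, and the min--max values of $H_{\theta_2}+\varepsilon|\hat x|^2$ decrease to those of $H_{\theta_2}$ as $\varepsilon\to0$. At $\theta_1$, the added term can only lower the partition function. Since $\Phi_\theta\to1$, we obtain $Z_{\theta_2}\le Z_{\theta_1}$. This completes the proof of \eqref{main}.

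\medskip
\emph{Consequences.} Taking $\theta_1=0$, we get
\begin{equation}\label{bound}
Z_\theta(\beta)\le\frac{\sinh^2\frac{\beta\omega}{2}}{\sinh\frac{\beta\omega_+}{2}\sinh\frac{\beta\omega_-}{2}}\;Z_0(\beta),
\end{equation}
with equality for the harmonic oscillator. Write $\omega_\pm=\omega e^{\pm\eta}$, where $\sinh\eta=m\omega\theta/2$. The harmonic free energy $F^\osc=-\beta^{-1}\ln Z^\osc_\theta$ satisfies
\begin{equation}\label{slope}
\partial_\eta F^\osc=\frac{\omega_+}{2}\coth\frac{\beta\omega_+}{2}-\frac{\omega_-}{2}\coth\frac{\beta\omega_-}{2},
\end{equation}
which is positive for $\omega,\theta>0$. So for $\omega>0$ the free energy of every oscillator \eqref{class} is strictly increasing in $\theta$. Letting $\beta\to\infty$ in \eqref{main} shows that its ground state energy minus $\omega\sqrt\kappa$ is nondecreasing.

Some hypothesis on $v$ is needed. Take the repulsive core $v=\gamma e^{-\lambda\sigma}$ with $\lambda\theta>1$. By \eqref{gauss} its level $v_1$ is negative, so $Z_\theta\to\infty$ as $\gamma\to\infty$. Meanwhile $Z_0\le Z^\osc_0$ stays bounded.

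\section{NC Two-Body Problem}
Consider two particles of mass $m$, each obeying (1) and commuting with the other. Let them interact through $V(\hat x_a-\hat x_b)$. The coordinates $\hat X=\frac12(\hat x_a+\hat x_b)$ and $\hat Y=\hat x_a-\hat x_b$ commute with each other, and $[\hat Y_1,\hat Y_2]=2i\theta$. As in [6],
\begin{equation}
H_\theta=\frac{P_X^2}{4m}+\frac{P_Y^2}{m}+V(\hat Y).
\end{equation}
The relative motion is a one-body problem with mass $m/2$ and parameter $2\theta$. By \eqref{cl}, the classical partition function does not depend on $\theta$. The quantum partition function per unit area is
\begin{equation}
\frac{Z_\theta}{A}=\frac{m}{\pi\beta}\,Z^{\rm rel}_{2\theta}.
\end{equation}
The factor $\Phi_\theta$ depends on $m$ and $\theta$ only through their product, which is unchanged. Hence \eqref{main} and \eqref{bound} hold for the two-body problem whenever $V(Y)=\frac14m\omega^2|Y|^2+v(|Y|^2)$, with $v$ as in \eqref{class}.

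\section{Quantum NC Many-Body Problem}
For $N$ particles the variables no longer separate. We take
\begin{equation}\label{HN}
H_\theta=\sum_{A=1}^N\Big[\frac{p_A^2}{2m_A}+V_A(\hat x_A)\Big]+\sum_{A<B}U_{AB}(\hat x_A-\hat x_B).
\end{equation}
Each $V_A$ is of the form \eqref{class}, with its own $m_A$, $\omega_A$ and $v_A$. Each pair potential is a Bernstein function of $\sigma=|x|^2$:
\begin{equation}\label{bern}
U_{AB}=\gamma_{AB}\,\sigma+\int_0^\infty(1-e^{-\lambda\sigma})\,d\mu_{AB}(\lambda),
\end{equation}
where $\gamma_{AB}\ge0$ and $\mu_{AB}$ is a positive measure for which the integral converges. Up to additive constants, this includes harmonic springs, the powers $|x|^s$ with $0<s<2$, Gaussian wells, and the softened attractions $\ln(|x|^2+l^2)$ and $-(|x|^2+l^2)^{-1/2}$.

The particles may be distinguishable or identical bosons. Let $\mathcal U_\pi$ be the operator that permutes them, and put $Z_\pi=\Tr(\mathcal U_\pi e^{-\beta H_\theta})$. Then $Z_\theta$ is $Z_{\rm id}$ in the first case and $\frac1{N!}\sum_\pi Z_\pi$ in the second. We go through the one-body proof with $h=\sum_Ah_A$, assuming first that all $\omega_A>0$.

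\emph{The minors.} The trace of $\mathcal U_\pi$ times a tensor product factorizes over the cycles of $\pi$. A cycle of length $\ell$ gives the trace of one oscillator on a time circle of length $\ell\beta$, and each particle of the cycle at time $\tau$ is a point of that circle. In particular,
\begin{equation}
Z_\pi^\osc=\Tr(\mathcal U_\pi e^{-\beta h})=\prod_{\rm cycles}Z^\osc_\theta(\ell\beta).
\end{equation}
A plane wave in $\hat x_A-\hat x_B$ is a product of two one-particle plane waves. So \eqref{wick} and \eqref{D} hold for averages normalized by $Z_\pi^\osc$, with $\mathsf G=\lim2ECE^{\sf T}$ as before. The operators $S$, $T$ and $k$ are now direct sums over the cycles. Each row of $E$ is either an evaluation at one point or a difference of evaluations at two points. The proof of \eqref{minor} made no use of the form of $E$, so \eqref{minor} remains true.

\emph{Positivity.} Take one-particle perturbations $w_A$ as in \eqref{local}. Take pair perturbations $w_{AB}=-\int e^{-\lambda\sigma}d\mu(\lambda)$, with $\mu$ positive, finite and compactly supported in $(0,\infty)$. Then \eqref{exact} holds for $Z_\pi/Z_\pi^\osc$, with $\mathcal U_\pi\otimes\mathcal U_\pi$ inside the trace and with each insertion summed over the particles and pairs.

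By \eqref{gauss}, the Weyl operator of $e^{-\lambda|x_A-x_B|^2}$ is
\begin{equation}
\frac{q^{\,a_-^\dagger a_-}}{1+2\lambda\theta},\qquad a_-=\frac{a_A-a_B}{\sqrt2},\qquad
q=\frac{1-2\lambda\theta}{1+2\lambda\theta}\in(-1,1).
\end{equation}
Acting on a monomial in the creation operators applied to the vacuum, $q^{\,a_-^\dagger a_-}$ makes the substitution
\begin{equation}
a_A^\dagger\mapsto\tfrac{1+q}{2}\,a_A^\dagger+\tfrac{1-q}{2}\,a_B^\dagger,\qquad
a_B^\dagger\mapsto\tfrac{1-q}{2}\,a_A^\dagger+\tfrac{1+q}{2}\,a_B^\dagger .
\end{equation}
Its matrix elements are therefore nonnegative, even when $q<0$. The same follows for $-\widetilde{w_{AB}}$ and $\widetilde{w_{AB}'}$, and hence for $e^{-\tau\widetilde H}$. Since $\mathcal U_\pi$ is a permutation matrix, every trace in \eqref{exact} is nonnegative. Thus $\partial_\theta(Z_\pi/Z_\pi^\osc)\le0$ at $\theta_0$. The same positivity gives $Z_\pi\ge0$.

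\emph{The cycles.} Because $s/\sinh s$ decreases for $s>0$, the slope \eqref{slope} is nondecreasing in $\beta$. Consequently
\begin{equation}
\frac{Z_\theta^\osc(\ell\beta)}{Z^\osc_\theta(\beta)^\ell}=e^{-\ell\beta[F^\osc(\ell\beta)-F^\osc(\beta)]}
\end{equation}
is nonincreasing in $\theta$. Let $\Phi_{A,\theta}$ be the factor \eqref{Phi} of particle $A$. It follows that $Z_\pi\prod_A\Phi_{A,\theta}$ has a nonpositive derivative at $\theta_0$ for every $\pi$. Summing over $\pi$ gives \eqref{local} for bosons too.

\emph{The limits.} Replace \eqref{bern} by
\begin{equation}
U^M_{AB}=\gamma_{AB}M(1-e^{-\sigma/M})+\int_{[1/M,M]}(1-e^{-\lambda\sigma})\,d\mu_{AB}(\lambda),
\end{equation}
which is a constant plus a perturbation of the type just treated. The differences $U^{M+1}_{AB}-U^M_{AB}$ vanish at $0$ and are nondecreasing in $\sigma$. By (a), the Weyl operators increase with $M$, and their levels converge to those of $U_{AB}$.

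Step 1 now applies with the same $U^M_{AB}$ on both sides of the comparison. In Step 2 we remove all truncations together. In Step 3 we use $U^M_{AB}$ along with the functions $f$, since Gaussians have integrable Fourier transforms. In Step 4 we take $\mathcal N$ to be the total number of quanta, which commutes with all the potentials and permutations. We conclude that, for every $N$ and $\beta$,
\begin{equation}\label{mainN}
\boxed{\ Z_\theta\prod_{A=1}^N\Phi_{A,\theta}\ \text{ is nonincreasing in }\theta\ge0 .\ }
\end{equation}
For $N$ bosons, noncommutativity thus raises the free energy per particle by at least $\beta^{-1}\ln\Phi_\theta$, independently of $N$ and of the pair interaction.

The statement is false for fermions. Two noninteracting spinless fermions in a harmonic trap have ground state energy $\omega(3\sqrt\kappa-\sqrt{\kappa-1})$, which decreases at small $\theta$.

\section{Conclusions}
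We have shown that the partition function of the NC harmonic oscillator controls that of every central potential of polynomial growth with $\Delta V\ge2m\omega^2$. At any temperature and coupling, and between any two values of $|\theta|$, the free energy rises by at least the harmonic amount. The same holds for two particles bound by such a potential, and for the many-body systems \eqref{HN} with distinguishable particles or bosons. Repulsive cores and Fermi statistics can both reverse the effect. We do not know whether the monotonicity persists for all nondecreasing central potentials, or for convex potentials without rotational symmetry.

\end{document}
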